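\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{{\bf A short proof of the Gaussian upper bound for \\
martingale small-ball probabilities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X_n\}$ be a martingale in a Hilbert space whose increments have norm at
most $L$ and whose conditional variances are deterministic and at least $1$.
Lee, Peres, and Smart proved that for $1 \leq R \leq \sqrt n$,
\[
\P(\|X_n\| \leq R \mid X_0=x_0) \leq \frac{c_L R}{\sqrt n}\,
e^{-\|x_0\|^2/(6L^2n)}\,.
\]
We derive this by applying Markov's inequality to one explicit supermartingale.
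The argument is elementary, and it lowers the constant $c_L$ from $O(L^{20})$ to
the optimal order $O(L)$.
\end{abstract}

\section{Introduction}

Consider a martingale $\{X_n : n \geq 0\}$ in a Hilbert space $\mathcal H$,
adapted to a filtration $\{\mathcal F_n\}$. Assume that its increments have norm
at most $L$, and write
$V_n = \E\left[\|X_n-X_{n-1}\|^2 \mid \mathcal F_{n-1}\right]$ for their
conditional variances. How likely can $X_n$ be to lie in the unit ball?

Simple random walk on $\mathbb Z$ suggests the order $n^{-1/2}$, but a lower
bound on the variances does not guarantee this. Gurel-Gurevich, Peres, and
Zeitouni \cite{GPZ14} constructed real martingales with bounded increments and
$V_k \geq 1$ for which the probability is at least $cn^{-\alpha}$, with
$\alpha<1/2$. Lee, Peres, and Smart \cite{LPS16} showed that the expected order
is restored, in every dimension, when the variances are fixed in advance. Our
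purpose is to give a short proof of their theorem.

\begin{theorem}[\cite{LPS16}]\label{thm:main}
Suppose that $\{X_n\}$ is an $\mathcal H$-valued martingale and that there are
numbers $v_k \geq 1$ such that, almost surely, $V_k=v_k$ and
$\|X_k-X_{k-1}\| \leq L$ for all $k \geq 1$. Then there is a constant $c_L$,
depending only on $L$, such that for $n \geq 1$ and $1 \leq R \leq \sqrt n$,
\[
\P(\|X_n\| \leq R \mid X_0=x_0) \leq \frac{c_L R}{\sqrt n}\,
e^{-\|x_0\|^2/(6L^2n)}\,.
\]
\end{theorem}

We obtain $c_L=O(L)$, whereas the original proof gives $O(L^{20})$. Linear growth
is necessary: for $L>1$, the lazy walk from $0$ that takes each of the steps
$\pm L$ with probability $1/(2L^2)$ has $v_k=1$ and
$\P(X_n=0) \sim L/\sqrt{2\pi n}$. Our argument also requires only the
\emph{sum} $V_1+\cdots+V_n$ to be deterministic; see Theorem~\ref{thm:general}.

\medskip
\noindent
{\bf Remarks on the proof.}
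Rescale so that $L=1$, and let $s$ be the variance that remains to be spent. One
would like the Gaussian $s^{-1/2}e^{-\|x\|^2/(2s)}$, evaluated along the
martingale, to be a supermartingale. This is true to second order, but each step
incurs a relative error of order $(\|x\|/s)^3$, which is too large far from the
origin. In \cite{LPS16}, the Gaussian is therefore used only for trajectories
that stay in a shrinking window. The other trajectories are handled by a
reduction to $\mathbb R^2$ \cite{KS91}, a union bound over nets, Azuma's
inequality, and a second induction. Two random walk steps of a different kind
remain after that: the martingale is extended by a simple random walk, and a
local limit theorem is used to reach radii $R>1$.

We use instead the function
\[
\frac{1}{\sqrt s}\,\exp\left(-\frac{\|x\|^2}{2(s+\|x\|)}\right).
\]
The extra $\|x\|$ in the denominator makes the cubic term \emph{negative}. The
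relative error is then $O(s^{-3/2})$ per unit of variance, uniformly in $x$, and
this is integrable in $s$. None of the additional steps above is needed. The
radius $R$ enters only through the final value of $s$, and the dependence on
$x_0$ is read off at time $0$.

\medskip

Several ingredients come from earlier work. A Gaussian profile indexed by the
remaining variance, with a summable correction, is used in
\cite[Lem.~2.1]{LPS16}. Independently, Armstrong and Zeitouni \cite{AZ16}
obtained the $n^{-1/2}$ bound in $\mathbb R^d$, for constant variances and a
fixed ball, from a general theorem on controlled martingales. They compare with
a perturbed self-similar solution of a nonlinear parabolic equation, aided by a
second test function with exponential tails. Our proof is a comparison argument
in the same spirit. The use of the remaining variance as a predictable clock
when the total is constant is familiar from Bolthausen \cite{Bol82}. The
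exponent has the form of the one in Bernstein's inequality, whose martingale
versions are due to Freedman \cite{Fre75} and, for vectors, Pinelis
\cite{Pin94}. What we add is the observation that this exponent, combined with
the factor $s^{-1/2}$, satisfies a one-step inequality on the whole space
(Lemma~\ref{lem:step}).

Section~\ref{sec:martingales} contains the complete proof and uses none of these
results. In Section~\ref{sec:graphs}, we record the effect of the improved
constant on the application in \cite{LPS16} to infinite vertex-transitive graphs.

\section{Martingale small-ball probabilities}
\label{sec:martingales}

For $s>0$ and $r \geq 0$, define
\[
h_s(r)=\frac{r^2}{2(s+r)}\,, \qquad \text{so that} \qquad
h_s'(r)=\frac12\left(1-\frac{s^2}{(s+r)^2}\right), \qquad
h_s''(r)=\frac{s^2}{(s+r)^3}\,.
\]
We begin with the estimate for a single step.

\begin{lemma}\label{lem:step}
Let $D$ be a random vector in $\mathcal H$ with $\E D=0$ and $\|D\| \leq 1$, and
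put $v=\E\|D\|^2$. For all $x \in \mathcal H$ and $s>0$,
\[
\E\, e^{-h_s(\|x+D\|)} \leq
\exp\left(-h_{s+v}(\|x\|)-\frac{v}{2s}+\frac{4v}{s^{3/2}}\right).
\]
\end{lemma}

\begin{proof}
Set $r=\|x\|$, $w=\frac{r+1}{s+r+1} \in (0,1)$, and $Z=h_s(r)-h_s(\|x+D\|)$.
On the interval $[0,r+1]$, which contains $r$ and $\|x+D\|$, we have
\[
0 \leq h_s' \leq \lambda := w\left(1-\frac w2\right)
\qquad\text{and}\qquad
h_s'' \geq b := \frac{(1-w)^3}{s}\,.
\]

The bound on $h_s''$ controls the mean of $Z$. The function
$g(u)=h_s(u)-bu^2/2$ is convex on $[0,r+1]$, and it is nondecreasing there
because $g'(0)=0$. By Jensen's inequality,
$\E\, g(\|x+D\|) \geq g(\E\|x+D\|) \geq g(r)$. Since $\E\|x+D\|^2=r^2+v$, this
says that
\begin{equation}\label{eq:mean}
\E Z \leq -\frac{bv}{2} \leq v\left(-\frac{1}{2s}+\frac{3w}{2s}\right).
\end{equation}

The bound on $h_s'$ gives $|Z| \leq \lambda\|D\| \leq 1$. For $|z| \leq 1$ we
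have $e^z \leq 1+z+z^2/2+|z|^3/4$, because $e-5/2<1/4$. Hence
\begin{equation}\label{eq:fluct}
\E\left[e^Z-1-Z\right] \leq \frac{v\lambda^2}{2}\left(1+\frac{\lambda}{2}\right)
\leq \frac{vw^2}{2}\left(1-\frac w2\right)^2\left(1+\frac w2\right)
\leq v\left(\frac{w^2}{2}-\frac{w^3}{4}\right).
\end{equation}

Finally, since $v \leq 1$,
\begin{equation}\label{eq:time}
h_s(r)-h_{s+v}(r)=\frac{vr^2}{2(s+r)(s+r+v)}
\geq \frac v2\left(w-\frac{1}{s+r+1}\right)^2
\geq v\left(\frac{w^2}{2}-\frac ws\right).
\end{equation}

Combine \eqref{eq:mean}--\eqref{eq:time} with $\log \E e^Z \leq \E e^Z-1$. The
terms in $w^2$ cancel, leaving
\[
h_{s+v}(r)+\log \E\, e^{-h_s(\|x+D\|)}
= \log \E e^Z-\big(h_s(r)-h_{s+v}(r)\big)
\leq v\left(-\frac{1}{2s}+\frac{5w}{2s}-\frac{w^3}{4}\right).
\]
The lemma follows, since $w^3/4+2s^{-3/2}+2s^{-3/2} \geq 3w/s$ by the AM--GM
inequality.
\end{proof}

Applying the lemma at every step yields the following small-ball estimate.

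\begin{theorem}\label{thm:general}
Let $\{X_k\}_{k=0}^n$ be an $\mathcal H$-valued martingale with $X_0=x_0$.
Suppose there are numbers $T \geq 0$ and $L>0$ such that, almost surely,
\begin{enumerate}
\item[(M1)] $V_1+\cdots+V_n=T$, and
\item[(M2)] $\|X_k-X_{k-1}\| \leq L$ for $1 \leq k \leq n$.
\end{enumerate}
Then for every $R \geq 0$, with $\sigma=2L^2+R^2/2$,
\[
\P(\|X_n\| \leq R) \leq e^9\sqrt{\frac{\sigma}{\sigma+T}}\,
\exp\left(-\frac{\|x_0\|^2}{2(\sigma+T+L\|x_0\|)}\right).
\]
\end{theorem}

\begin{proof}
The statement is invariant under scaling, so we may take $L=1$. For
$0 \leq k \leq n$, let
\[
s_k=\sigma+T-\sum_{j=1}^k V_j\,, \qquad
A_k=\sum_{j=1}^k\left(\frac{V_j}{2s_j}-\frac{4V_j}{s_j^{3/2}}\right), \qquad
M_k=e^{A_k-h_{s_k}(\|X_k\|)}\,.
\]
By (M1), the sequence $s_k$ decreases from $s_0=\sigma+T$ to $s_n=\sigma \geq 2$.
Both $s_k$ and $A_k$ are $\mathcal F_{k-1}$-measurable, and $s_k+V_k=s_{k-1}$.
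So Lemma~\ref{lem:step}, applied conditionally on $\mathcal F_{k-1}$ with
$x=X_{k-1}$, $D=X_k-X_{k-1}$, and $s=s_k$, gives
$\E[M_k \mid \mathcal F_{k-1}] \leq M_{k-1}$. Thus
\[
\E M_n \leq M_0=e^{-h_{\sigma+T}(\|x_0\|)}\,.
\]

The interval $[s_k,s_{k-1}]$ has length $V_k \leq 1$, so each of its points $t$
satisfies $t-1 \leq s_k \leq t$. Therefore
\[
A_n \geq \int_{\sigma}^{\sigma+T}\left(\frac{1}{2t}-\frac{4}{(t-1)^{3/2}}\right)dt
\geq \frac12\log\frac{\sigma+T}{\sigma}-8\,.
\]
On the event $\{\|X_n\| \leq R\}$ we also have
$h_\sigma(\|X_n\|) \leq R^2/(2\sigma) \leq 1$, and hence
$M_n \geq e^{-9}\sqrt{(\sigma+T)/\sigma}$. Markov's inequality completes the proof.
\end{proof}

It remains to put this bound in the form stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses are preserved by conditioning on $X_0$, and they force $L \geq 1$.
Theorem~\ref{thm:general} applies with $T=v_1+\cdots+v_n \in [n,L^2n]$. We may
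assume that $\|x_0\| \leq Ln+R$, as otherwise the probability is zero. Using
$LR \leq (L^2+R^2)/2$ and $R^2 \leq n$, we get
\[
\sigma+T+L\|x_0\| \leq 2L^2n+R^2+\tfrac52L^2 \leq 3L^2(n+1)\,.
\]
Since $\|x_0\| \leq 2Ln$, it follows that
\[
\frac{\|x_0\|^2}{2(\sigma+T+L\|x_0\|)}
\geq \frac{\|x_0\|^2}{6L^2n}-\frac{\|x_0\|^2}{6L^2n(n+1)}
\geq \frac{\|x_0\|^2}{6L^2n}-1\,.
\]
Also $\sigma/(\sigma+T) \leq \sigma/n \leq 4L^2R^2/n$. The theorem thus holds with
$c_L=2e^{10}L$.
\end{proof}

\section{Random walks on vertex-transitive graphs}
\label{sec:graphs}

Let $G$ be an infinite, connected, vertex-transitive graph of finite degree $d$,
with path metric $\dist_G$, and let $\{Z_t\}$ be the simple random walk on $G$.
We repeat the deduction in \cite{LPS16}, which rests on an idea of \`Ershler and
on the following result of Lee and Peres \cite[Thms.~1.3 and~3.1]{LP13}. If $G$
is amenable, then there is a non-constant harmonic map $\Psi$ from the vertices
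of $G$ to a Hilbert space, equivariant with respect to an affine isometric action
of $\Aut(G)$.

\begin{theorem}\label{thm:graphs}
If $G$ is amenable, then for all $t \geq 1$ and $r \geq 0$,
\[
\P\left(\dist_G(Z_0,Z_t) \leq r\right) \leq e^{10}(r+1)\sqrt{d/t}\,.
\]
\end{theorem}

\begin{proof}
By equivariance, the average of $\|\Psi(x)-\Psi(y)\|^2$ over the neighbors $y$ of
$x$ does not depend on $x$. Scale $\Psi$ so that this average is $1$. Then $\Psi$
is $\sqrt d$-Lipschitz, and $X_k=\Psi(Z_k)-\Psi(Z_0)$ is a martingale with $X_0=0$
and $V_k=1$. If $\dist_G(Z_0,Z_t) \leq r$, then $\|X_t\| \leq r\sqrt d$. Now apply
Theorem~\ref{thm:general} with $n=T=t$, $L=\sqrt d$, and $R=r\sqrt d$, noting that
$\sigma \leq 2d(r+1)^2$.
\end{proof}

For $t \geq 1/\e^2$, this gives
$\P\big(\dist_G(Z_0,Z_t) \leq \e\sqrt{t/d}\,\big) \leq O(\sqrt d)\,\e$, in place of
the bound $O(d^{10})\,\e$ from \cite{LPS16}.

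If $G$ is non-amenable, the $t$-step transition probabilities are at most
$\rho^t$ for some $\rho<1$ (see \cite{Woe00}). Hence
$\P(\dist_G(Z_0,Z_t) \leq \sqrt t\,) \leq (d+1)^{\sqrt t}\rho^t \leq C_G/\sqrt t$
for a constant $C_G$ depending only on $G$. In both cases, we recover the estimate
$\P(\dist_G(Z_0,Z_t) \leq \e\sqrt t\,) \leq C_G\,\e$ of \cite{LPS16} for all $\e>0$
and $t \geq 1/\e^2$.

\begin{thebibliography}{GPZ14}

\bibitem[AZ16]{AZ16}
Scott~N. Armstrong and Ofer Zeitouni.
\newblock Local asymptotics for controlled martingales.
\newblock {\em Ann. Appl. Probab.}, 26(3):1467--1494, 2016.

\bibitem[Bol82]{Bol82}
Erwin Bolthausen.
\newblock Exact convergence rates in some martingale central limit theorems.
\newblock {\em Ann. Probab.}, 10(3):672--688, 1982.

\bibitem[Fre75]{Fre75}
David~A. Freedman.
\newblock On tail probabilities for martingales.
\newblock {\em Ann. Probab.}, 3(1):100--118, 1975.

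\bibitem[GPZ14]{GPZ14}
Ori Gurel-Gurevich, Yuval Peres, and Ofer Zeitouni.
\newblock Localization for controlled random walks and martingales.
\newblock {\em Electron. Commun. Probab.}, 19, 2014. arXiv:1309.4512.

\bibitem[KS91]{KS91}
Olav Kallenberg and Rafa{\l} Sztencel.
\newblock Some dimension-free features of vector-valued martingales.
\newblock {\em Probab. Theory Related Fields}, 88(2):215--247, 1991.

\bibitem[LP13]{LP13}
James~R. Lee and Yuval Peres.
\newblock Harmonic maps on amenable groups and a diffusive lower bound for
random walks.
\newblock {\em Ann. Probab.}, 41(5):3392--3419, 2013.

\bibitem[LPS16]{LPS16}
James~R. Lee, Yuval Peres, and Charles~K. Smart.
\newblock A Gaussian upper bound for martingale small-ball probabilities.
\newblock {\em Ann. Probab.}, 44(6):4184--4197, 2016.
\newblock Numbering and constants are quoted from arXiv:1405.5980.

\bibitem[Pin94]{Pin94}
Iosif Pinelis.
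\newblock Optimum bounds for the distributions of martingales in Banach spaces.
\newblock {\em Ann. Probab.}, 22(4):1679--1706, 1994.

\bibitem[Woe00]{Woe00}
Wolfgang Woess.
\newblock {\em Random walks on infinite graphs and groups}.
\newblock Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
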